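\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Qbar{{\overline{\mathbb Q}}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\Lalg{L^{\mathrm{alg}}}
\def\Gal{\operatorname{Gal}}
\def\ord{\operatorname{ord}}
\def\Div{\operatorname{div}}

\begin{document}

\title{Deciding transcendence of power series by a degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every algebraic power series satisfies a linear differential equation with polynomial coefficients. Bostan, Salvy and Singer have shown that one can decide whether a series given by such an equation is algebraic. We give a short, self-contained proof of their theorem. The degree of an algebraic solution is bounded explicitly in terms of the order, the singular points and the rational local exponents of the equation. The decision is then a rank computation over~$\Q$. No operator is minimized or factored, and the algorithms of Singer and Risch are not used.
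\end{abstract}

\subjclass[2020]{34M15, 12H05, 14H30}

\maketitle

\section{Introduction}

\subsection{Stanley's problem and the main result}
A series $f\in\Q[[z]]$ is \emph{D-finite} if it is annihilated by an operator
\[
L=a_r(z)\partial_z^r+\dots+a_0(z),\qquad a_i\in\Q[z],\quad a_r\neq0,\quad r\ge1.
\]
The series that are algebraic over $\Q(z)$ all have this property, and so do transcendental ones such as $\log(1-z)$. Stanley \cite[\S4(g)]{Stanley80} asked for an algorithm that tells the two kinds apart. The existence of one is the main result of Bostan, Salvy and Singer~\cite{BSS25}.

\begin{theorem}\label{thm:main}
There is an algorithm which, given $L$ and a truncated series specifying a unique solution $f\in\Q[[z]]$ of $L(f)=0$, decides whether $f$ is algebraic or transcendental.
\end{theorem}

This article gives a simpler proof. We write down an integer $N$ that bounds the degree of every algebraic solution of~$L$ (Theorem~\ref{thm:bound}). Whether $f$ is algebraic of degree at most $N$ is then a question of linear algebra (Algorithm~\ref{algo}). The number $N$ is enormous. Like the decision procedures of~\cite{BSS25}, ours does not meet Stanley's further wish for a practical method.

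\subsection{The difficulty and the method}
The Galois group of the algebraic solutions of $L$ is a finite linear group. By Jordan's theorem it has an abelian subgroup of bounded index, so the task is to bound the orders of the characters of that subgroup. Ramification alone cannot do this, since a curve of positive genus has unramified cyclic covers of every degree.

We use the fact that $L$ is defined over $\Q$. If the subgroup is chosen suitably, each character has an eigenvector whose coefficients lie in a number field of degree at most~$r$. We reduce these coefficients modulo a prime~$p$. The order of the character, apart from its $p$-part, is then controlled by the class number of a curve of bounded genus over a finite field of bounded size. The group, the eigenvector and the curve appear only in the proof. The algorithm never has to find them, and this is the source of the simplification.

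\subsection{Related problems}
In the terminology of \cite{BSS25}, Theorem~\ref{thm:main} solves problem~{\bf (S)}. Problem {\bf (F)} asks whether all solutions of $L$ are algebraic, and problem {\bf (L)} whether some nonzero solution is. Problem {\bf (P)} asks for the monic operator $\Lalg$ whose solutions are exactly the algebraic solutions of~$L$. The same bound settles these three problems as well (Section~\ref{sec:P}).

\subsection{Earlier work}
Two proofs of Theorem~\ref{thm:main} are given in \cite{BSS25}. The first computes the minimal operator of $f$ by the algorithm of Bostan, Rivoal and Salvy~\cite{BRS24}, and the second computes $\Lalg$ from a factorization of~$L$. Both then depend on Singer's algorithm for problem~{\bf (F)}~\cite{Singer79}. That algorithm factors the operator and finds algebraic solutions of Riccati equations by elimination. It ends with Abel's problem, which is to decide whether $y'/y=u$ has an algebraic solution for a given algebraic~$u$. This last problem was solved by Risch~\cite{Risch70} and by Baldassarri and Dwork~\cite{BaDw79}, using torsion on Jacobians. None of these algorithms is needed below. For other approaches to {\bf (F)}, see Hrushovski~\cite{Hrushovski02} and, in order one, F\"urnsinn and Pannier~\cite{FuPa}.

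Several of our ideas are borrowed. The use of Jordan's theorem goes back to Jordan, Painlev\'e and Boulanger, and it is also the starting point of~\cite{Singer79}. Bounding torsion by reduction modulo two primes is the idea behind the solution of Abel's problem. Proposition~\ref{prop:reduction} is a form of the good reduction theorem for covers due to Grothendieck, Fulton and Beckmann \cite{SGA1,Fulton69,Beckmann89}. We prove it directly from Lemma~\ref{lem:DR}, a known variant of a theorem of Dwork and Robba~\cite{DwRo79} (see \cite[\S2]{KoNe}), which we also prove, by their method of expanding at a generic point. Zannier~\cite{Zannier01} has already used their theorem to study good reduction. Our contribution is to combine these ideas into a bound that can be read off $L$ before anything is known about its solutions.

\subsection{Results taken for granted}
We use the Newton--Puiseux theorem, the Riemann--Roch and Hurwitz formulas \cite[Ch.~1 and~3]{Stichtenoth}, and the following two classical facts.

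\emph{Jordan's theorem, with Schur's bound} \cite[\S36]{CuRe62}. A finite subgroup of $\mathrm{GL}_r(\mathbb C)$ has a normal abelian subgroup of index at most $(\sqrt{8r}+1)^{2r^2}\le(16r)^{r^2}$.

\emph{Extension of absolute values} \cite[Ch.~XII]{Lang}. A nontrivial non-archimedean absolute value extends to any finite Galois extension, and the Galois group permutes the extensions transitively. Each enlarges the value group by a finite index. Distinct extensions satisfy weak approximation: prescribed elements, one for each extension, can be approximated simultaneously.

\section{Solving problem {\bf (S)}}

\subsection{Properties of algebraic solutions}\label{ssec:properties}
Let $s\in\Z[z]$ be the squarefree part of $z\,a_r(z)$. Let $S\subset\PP^1(\Qbar)$ consist of the roots of $s$ and of $\infty$, and put $\sigma=|S|=1+\deg s$.

For $\alpha\in\PP^1(\Qbar)$ let $x_\alpha=z-\alpha$, or $x_\alpha=1/z$ if $\alpha=\infty$. Then $L(x_\alpha^\lambda)$ is a finite sum of terms $c_j(\lambda)x_\alpha^{\lambda+j}$, with $j\in\Z$ and $c_j$ a polynomial. The first nonzero $c_j$ is the \emph{indicial polynomial} $I_\alpha$. The lowest exponent of a nonzero Puiseux solution at $\alpha$ is a root of $I_\alpha$. For $\alpha\notin S$ the roots are $0,\dots,r-1$. Choose integers $e\ge1$ and $b\ge0$ such that, for all $\alpha\in S$, every rational root of $I_\alpha$ lies in $\frac1e\Z$ and is at least $-b$. Set
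\[
t_\alpha=x_\alpha^{1/e}\quad(\alpha\in S),\qquad t_\alpha=x_\alpha\quad(\alpha\notin S).
\]
If a Puiseux solution is split according to its exponents modulo $\Z$, each part is again a solution. Hence
\begin{equation}\label{eq:local}
\text{every Puiseux solution at $\alpha$ lies in }
\begin{cases}
x_\alpha^{-b}\,\Qbar[[t_\alpha]]&\text{if }\alpha\in S,\\
\Qbar[[t_\alpha]]&\text{if }\alpha\notin S.
\end{cases}
\end{equation}

Let $K=\Qbar(z)$. Let $V$ be the $\Qbar$-space of Puiseux solutions of $L$ at $0$ that are algebraic over~$K$, so that $\dim V\le r$, and let $E=K(V)$. An \emph{expansion at $\alpha$} of a finite extension of $K$ is a $K$-embedding into the algebraically closed field of Puiseux series in~$x_\alpha$. Expansions commute with $\partial_z$, because a derivation extends uniquely to an algebraic extension in characteristic zero. They therefore send solutions of $L$ to solutions of~$L$. This has three consequences.
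\begin{itemize}
\item The extension $E/K$ is Galois, and its group $G$ acts faithfully on~$V$.
\item Every expansion of $E$ at $\alpha$ takes values in $\Qbar((t_\alpha))$. In particular $E/K$ is unramified outside~$S$.
\item For $y\in V$, the element $s^by$ is integral over $\Qbar[z]$, and its expansions at $\infty$ are $O(z^{b\sigma})$.
\end{itemize}
The last two follow from~\eqref{eq:local}.

Put $M=(16r)^{r^2(r+1)}$. Call a prime $p$ \emph{good} if $p>M$ and $p$ divides neither the leading coefficient nor the discriminant of~$s$.

\begin{theorem}\label{thm:bound}
Let $p_1\neq p_2$ be good primes. Then
\[
|G|\le N:=M\,e^{2r}\,(p_1p_2)^{r^2\sigma M}.
\]
\end{theorem}

Thus the bound depends only on $r$, $S$ and $e$. It is proved in Section~\ref{sec:proof}.

\subsection{An algorithm for problem {\bf (S)}}
The equation $L(f)=0$ is a recurrence that expresses $I_0(n)$ times the $n$th coefficient of $f$ in terms of the earlier ones. Since $I_0$ has finitely many roots, any number of coefficients of $f$ can be computed from the input. We also need the usual zero test for D-finite series (compare~\cite{Stanley80}).

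\begin{lemma}\label{lem:zero}
Given $Q_1,\dots,Q_m\in\Q[z,Y_0,\dots,Y_{r-1}]$, one can compute an integer $\nu$ with the following property. For any solution $y\in\Qbar[[z]]$ of $L$, a $\Qbar$-linear combination of the series $Q_i(z,y,\dots,y^{(r-1)})$ is zero as soon as it is $O(z^{\nu+1})$.
\end{lemma}

\begin{proof}
Extend $\partial_z$ to $\Q(z)[Y_0,\dots,Y_{r-1}]$ by $Y_i'=Y_{i+1}$ for $i<r-1$ and $Y_{r-1}'=-\sum_{i<r}a_iY_i/a_r$. This derivation does not raise the total degree in the~$Y_i$. So the successive derivatives of the vector $(Q_1,\dots,Q_m)$ lie in a finite-dimensional $\Q(z)$-space. A linear relation among them gives a nonzero operator that annihilates all the series in question. Take $\nu\ge0$ at least as large as every integer root of its indicial polynomial at~$0$.
\end{proof}

\begin{algorithm}[ht]
\caption{Deciding transcendence by a rank computation}\label{algo}
\begin{algorithmic}[1]
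\Require the operator $L$, and a truncation specifying a solution $f\in\Q[[z]]$.
\Ensure \textsf{A} when $f$ is algebraic, \textsf{T} otherwise.
\State compute $s$, $\sigma$, $e$, $b$, two good primes, and $N$
\State apply Lemma~\ref{lem:zero} to the $z^iY_0^j$ ($0\le i\le Nb\sigma$, $0\le j\le N$) to get $\nu$
\If{the corresponding $z^if^j \bmod z^{\nu+1}$ are linearly dependent over $\Q$}
\State \Return \textsf{A}
\EndIf
\State \Return \textsf{T}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that Algorithm~\ref{algo} is correct. Its first step only requires the rational roots of finitely many explicit polynomials over number fields, so it is effective. If the output is \textsf{A}, then Lemma~\ref{lem:zero} gives a nontrivial relation among the series $z^if^j$, and $f$ is algebraic.

Conversely, let $f$ be algebraic, so that $f\in V$. The nonzero polynomial
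\[
\prod_{g\in G}\bigl(s^bY-s^b\,gf\bigr)\in K[Y]
\]
vanishes at $Y=f$ and has degree $|G|\le N$. Its coefficients are integral over $\Qbar[z]$ and are $O(z^{|G|b\sigma})$ at infinity, so they are polynomials of degree at most $Nb\sigma$. The series $z^if^j$ of the algorithm are therefore dependent over $\Qbar$. As they have rational coefficients, they are dependent over $\Q$, and the output is~\textsf{A}.
\end{proof}

\section{Proof of the degree bound}\label{sec:proof}

\subsection{Reduction modulo a good prime}
Fix a good prime $p$ and an extension $|\cdot|$ of the $p$-adic absolute value to $\Qbar$. Its residue field $\F$ is an algebraic closure of $\F_p$. A tilde denotes reduction, for elements as well as for valued fields.

The \emph{Gauss norm} of a polynomial in $\Qbar[t]$ is the largest absolute value of its coefficients. It defines an absolute value on $\Qbar(t)$ with residue field $\F(t)$. Its value group $|\Qbar^\times|$ is divisible, so it does not grow in a finite extension. Every nonzero element of such an extension thus has a constant multiple of norm~$1$.

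\begin{lemma}\label{lem:inertia}
Let $F/\Qbar(t)$ be Galois, with group $H$ of order prime to~$p$. Let $\|\cdot\|$ extend the Gauss norm to $F$, and let $D\subset H$ be the subgroup preserving $\|\cdot\|$. Then $\widetilde F/\F(t)$ is Galois with group~$D$. Moreover, there is $\theta\in F$ with $\|g\theta\|\le1$ for all $g\in H$ and $\|\theta-g\theta\|=1$ for all $g\ne1$.
\end{lemma}

\begin{proof}
By weak approximation, every $\xi\in\widetilde F$ has a lift $\theta$ with $\|g\theta\|<1$ for all $g\notin D$. If $D$ fixes $\xi$, the trace of this lift reduces to $|D|\,\xi$, so $\xi\in\F(t)$. Next, any $g\ne1$ in $D$ has an eigenvector of norm $1$ in $F$ whose eigenvalue $\zeta\ne1$ is a root of unity of order prime to~$p$. Since $\tilde\zeta\ne1$, this $g$ acts nontrivially on $\widetilde F$. So $D$ acts faithfully with fixed field $\F(t)$, which is the first claim. For the second, lift a nonzero primitive element $\xi$ of $\widetilde F/\F(t)$ as above.
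\end{proof}

\begin{lemma}\label{lem:DR}
Let $F\subset\Qbar((t))$ be Galois over $\Qbar(t)$, of degree prime to $p$, and unramified above the disc $\Delta=\{c\in\Qbar:|c|<1\}$. If $y\in F$ has no pole above $\Delta$, then the coefficients of $y$ are bounded in absolute value.
\end{lemma}

\begin{proof}
Take $H$, $\|\cdot\|$ and $\theta$ as in Lemma~\ref{lem:inertia}, and let $\cO\subset F$ be the valuation ring. For $w\in F$ put $w_k=\frac1{k!}\,d^kw/dt^k$. The Taylor map $\cT w=\sum_k w_k\varepsilon^k$ is a ring homomorphism $F\to F[[\varepsilon]]$.

A rational function of norm at most $1$ is a quotient $u/v$ of polynomials with $\|u\|\le\|v\|=1$. So $\cT$ sends it to $u(t+\varepsilon)/v(t+\varepsilon)\in\cO[[\varepsilon]]$. The coefficients of $Q(Y)=\prod_{g\in H}(Y-g\theta)$ are such functions, and $Q'(\theta)$ is a unit of~$\cO$. Apply $\cT$ to $Q(\theta)=0$ and take the coefficient of $\varepsilon^k$, for $k\ge1$. This expresses $Q'(\theta)\theta_k$ as a polynomial over $\cO$ in $\theta_0,\dots,\theta_{k-1}$. By induction $\cT\theta\in\cO[[\varepsilon]]$. Every $w\in F$ is a polynomial in $\theta$ over $\Qbar(t)$, and hence $\sup_k\|w_k\|<\infty$.

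We apply this to the conjugates of $y$. After multiplying $y$ by a nonzero constant, we have $\|gy_k\|\le1$ for all $g\in H$ and all~$k$. Since $F$ is unramified above $\Delta$, the $y_k$ have no pole there. So each coefficient of $\prod_{g\in H}(Y-gy_k)$ is a rational function of norm at most $1$ without poles in~$\Delta$. Write it as $u/v$ with $u$ a polynomial and $v=\prod_i(1-t/c_i)$, where $|c_i|\ge1$. Then $\|v\|=v(0)=1$, so its value at $0$ has absolute value $|u(0)|\le\|u\|\le1$. The $k$th coefficient $y_k(0)$ of $y$ is therefore a root of a monic polynomial whose coefficients have absolute value at most~$1$. Hence $|y_k(0)|\le1$.
\end{proof}

We return to the field $E\subset\Qbar((t_0))$ of Section~\ref{ssec:properties}.

\begin{proposition}\label{prop:reduction}
Let $F\subset E$ be Galois over $K$, with group $H$ of order prime to $p$, and let $R$ be the integral closure of $\Qbar[z]$ in~$F$.
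\begin{enumerate}
\item The largest absolute value of the coefficients of $y\in R\subset\Qbar[[t_0]]$ exists, and defines an extension $\|\cdot\|$ of the Gauss norm to~$F$. Reduction of coefficients embeds $\widetilde F$ in $\F((t_0))$.
\item The group $H$ preserves $\|\cdot\|$, and $\widetilde F/\F(z)$ is Galois with group~$H$.
\item This extension is unramified outside the reduction of $S$, and its ramification indices divide~$e$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $p$ is good, the points of $S$ have distinct reductions in $\PP^1(\F)$. Complete $S$ to a set $\Sigma\subset\PP^1(\Qbar)$ of representatives of $\PP^1(\F)$. Let $\alpha\in\Sigma$ and $t=t_\alpha$, so that $z$ equals $\alpha+t$, $\alpha+t^e$ or $t^{-e}$. View $F$ in $\Qbar((t))$ through an expansion at~$\alpha$.

The extension $F(t)/\Qbar(t)$ is Galois of degree dividing $|H|$. It is unramified above $t=0$, since it lies in $\Qbar((t))$. It is also unramified above $t=c$ for $0<|c|<1$. Indeed, the value of $z$ there differs from $\alpha$ and has the same reduction, so it is not in~$S$. Lemma~\ref{lem:DR}, applied to $t^jy$ for large $j$, shows that every $y\in R$ has bounded coefficients. They lie in a number field, because $y$ is algebraic over $\Q(t)$ and so has finitely many conjugates under $\Gal(\Qbar/\Q)$. Their absolute values thus have a maximum.

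This maximum is multiplicative, since $\F((t))$ is a domain, and it is the Gauss norm on $\Qbar[z]$. It therefore defines an extension of the Gauss norm to $F=\operatorname{Frac}R$, whose residue field embeds in $\F((t))$ by reduction of coefficients. Taking $\alpha=0$ and the given inclusion proves~(1).

The group $H$ permutes the extensions of the Gauss norm transitively. We may therefore choose the expansion at each $\alpha\in\Sigma$ so that it yields the same $\|\cdot\|$ as in~(1). Then $\widetilde F$ embeds in $\F((t_\alpha))$ for every $\alpha\in\Sigma$. By Lemma~\ref{lem:inertia}, $\widetilde F/\F(z)$ is Galois with group $D\subset H$. All its places above a given point thus have the same ramification index, and (3) follows.

It remains to prove that $D=H$. Let $y\in R$ be fixed by $D$, and choose $d\ge0$ such that its expansion at $\infty$ is $O(z^d)$. Subtract from $y$ a polynomial of degree at most $d$ so that its expansion at $0$ has no terms in $1,z,\dots,z^d$. Suppose that the difference $w$ is not zero, and scale it so that $\|w\|=1$. Then $\tilde w$ is fixed by $D$, so it lies in $\F(z)$. Its expansions show that it has no finite pole and is $O(z^d)$ at infinity. It is thus a polynomial of degree at most $d$ with no terms in $1,z,\dots,z^d$, which contradicts $\|w\|=1$. Hence $y$ is a polynomial. Every element of $F^D$ has a nonzero polynomial multiple in $R$, so $F^D=K$ and $D=H$.
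\end{proof}

\subsection{Eigenvectors over small number fields}

\begin{lemma}\label{lem:jordan}
The group $G$ has a normal abelian subgroup $A$ of index at most $M$ such that every character of $A$ occurring in $V$ has an eigenvector with coefficients in a number field of degree at most~$r$.
\end{lemma}

\begin{proof}
Jordan's theorem gives a normal abelian subgroup $A_0$ of index $m\le(16r)^{r^2}$. Let $A$ be generated by the $m$th powers of the elements of~$G$. It lies in $A_0$ and is stable under all automorphisms of~$G$. The finite group $A_0$ is diagonalizable, hence generated by $r$ elements. So $[A_0:A]\le m^r$ and $[G:A]\le m^{r+1}\le M$.

Let $\tau\in\Gal(\Qbar/\Q)$ act on the coefficients of Puiseux series. It preserves $K$, and it preserves $V$ because $L$ is defined over~$\Q$. So it acts on $E$, and conjugation by $\tau$ is an automorphism of $G$, which preserves~$A$. Consequently $\tau$ permutes the eigenspaces of $A$ in $V$, of which there are at most~$r$. Each eigenspace has a unique nonzero element of largest valuation and leading coefficient~$1$, and $\tau$ permutes these elements too. Each of them thus has at most $r$ conjugates, and its coefficients generate a field of degree at most~$r$.
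\end{proof}

\subsection{Bounding the orders of the characters}

\begin{proposition}\label{prop:order}
Let $\chi$ be a character of $A$ occurring in $V$, let $p$ be a good prime, and let $n$ be the prime-to-$p$ part of the order of~$\chi$. Then $n\le e\,p^{r\sigma M}$.
\end{proposition}

\begin{proof}
The Sylow $p$-subgroup $A_p$ of $A$ is normal in $G$. Its index in $G$ is prime to $p$, since $[G:A]\le M<p$. So Proposition~\ref{prop:reduction} applies to $F=E^{A_p}$. Let $y$ be the eigenvector for $\chi$ given by Lemma~\ref{lem:jordan}. The series $(s^by)^{|A_p|}$ lies in $R$, and $A$ acts on it through $\chi^{|A_p|}$, a character of order~$n$. Divide this series by a coefficient of largest absolute value, and let $u\in\widetilde F$ be the reduction of the quotient. Then $u\in\F_q((t_0))$ for some $q\le p^r$. Roots of unity of order prime to $p$ stay distinct in $\F$, so
\begin{equation}\label{eq:order}
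u^j\text{ is fixed by $A$}\iff n\mid j .
\end{equation}

The field $C=\F_q(z,u^n)$ lies in $\F_q((t_0))$. It is therefore the function field of a smooth, projective, geometrically connected curve $X$ over $\F_q$ with a rational point~$O$. Let $\gamma$ be the genus of $X$, and $h$ the number of its divisor classes of degree zero over~$\F_q$.

We first bound $h$. By \eqref{eq:order} the compositum $\F C$ lies in $\widetilde F^A$. So the map $z\colon X\to\PP^1$ is separable, of degree $d\le[G:A]\le M<p$, and branched over at most $\sigma$ points. It is tame because $d<p$, and Hurwitz's formula gives
\[
2\gamma\le(\sigma-2)(d-1)\le\sigma M .
\]
By Riemann--Roch, each class of degree zero contains a divisor $Z-\gamma O$, with $Z$ effective of degree $\gamma$ and defined over~$\F_q$. The image of $Z$ is one of the $1+q+\dots+q^\gamma$ effective divisors of degree $\gamma$ on $\PP^1$ over~$\F_q$. Each of these is the image of at most $M^\gamma$ effective divisors on~$X$. Since $q\le p^r$ and $M<p$,
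\[
h\le\bigl((q+1)M\bigr)^\gamma\le p^{(r+1)\gamma}\le p^{r\sigma M}.
\]

We now show that $n$ divides $eh$. Let $P$ be a place of $\F C$, and let $P'$ be a place of $\widetilde F$ above it, with ramification index~$e'$. Then $e'\ord_P(u^n)=n\ord_{P'}(u)$, and $e'$ divides $e$ by Proposition~\ref{prop:reduction}. Hence $\Div(u^{ne})=nW$ for some divisor $W$ of degree zero on $X$, defined over~$\F_q$. Write $hW=\Div(v)$ with $v\in C$. The function $(u^{eh}/v)^n$ has divisor zero, so $u^{eh}/v\in\F$. Thus $A$ fixes $u^{eh}$, and $n\mid eh$ by~\eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The order of a character $\chi$ of $A$ occurring in $V$ divides the product of its prime-to-$p_1$ part and its prime-to-$p_2$ part. By Proposition~\ref{prop:order} it is at most $e^2(p_1p_2)^{r\sigma M}$. Since $A$ acts faithfully and diagonally on $V$, it embeds in the product of at most $r$ cyclic groups $\chi(A)$. Therefore
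\[
|G|\le M\,|A|\le M\bigl(e^2(p_1p_2)^{r\sigma M}\bigr)^r=N.\qedhere
\]
\end{proof}

\section{Solving problem {\bf (P)}}\label{sec:P}

The proof of Theorem~\ref{thm:main} is complete. With classical elimination theory as one more tool, it also gives the other decidability results of~\cite{BSS25}.

\begin{corollary}
The operator $\Lalg$ can be computed from $L$. In particular, problems {\bf (F)} and {\bf (L)} are decidable.
\end{corollary}

\begin{proof}
After translating $z$ by an integer, we may assume that $a_r(0)\ne0$. Then $L$ has a basis of solutions $y_1,\dots,y_r\in\Q[[z]]$. Let $y=\sum c_ky_k$ with $c\in\Qbar^r$. The proof of Theorem~\ref{thm:main} shows that $y$ is algebraic if and only if the truncations $z^iy^j\bmod z^{\nu+1}$ of Algorithm~\ref{algo} are dependent over $\Qbar$. So $V$ is the zero set in $\Qbar^r$ of a computable list of minors in $\Q[c_1,\dots,c_r]$. It is also a linear subspace defined over~$\Q$. Equality of algebraic sets is decidable by elimination, so enumerating the subspaces of $\Q^r$ produces a basis $v_1,\dots,v_m\in\Q[[z]]$ of~$V$.

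If $m=r$, then $\Lalg=L/a_r$. In general, $\Lalg$ is the quotient of Wronskians $y\mapsto\operatorname{Wr}(v_1,\dots,v_m,y)/\operatorname{Wr}(v_1,\dots,v_m)$. Its coefficients are fixed by $G$ and lie in $\Q((z))$, hence in $\Q(z)$. It is the only monic operator of order $m$ that annihilates all the $v_k$. For $m<r$ we find it by enumerating such operators over $\Q(z)$, clearing denominators, and testing each with Lemma~\ref{lem:zero}. Finally, {\bf (F)} asks whether $m=r$, and {\bf (L)} whether $m>0$.
\end{proof}

\end{document}
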